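\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ue}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\fe}{\mathbf f}
\newcommand{\gv}{\mathbf g}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\U}{\mathbf U}
\newcommand{\ov}{\boldsymbol\omega}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short proof of the solvability of Leray's problem\\
in plane and axially symmetric domains}
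\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov, Pileckas and Russo proved that the steady Navier--Stokes system with
Dirichlet data of zero total flux is solvable in bounded multiply connected
plane and axially symmetric domains. We give a short proof that covers both
cases. The equations are tested with a truncation of the total head pressure
that is locally constant near the boundary and the axis. The resulting
inequality is contradicted by the usual proof of the weak maximum principle.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{domain}
\Omega=\Omega_0\setminus\bigcup_{j=1}^N\overline\Omega_j,\qquad
\overline\Omega_j\subset\Omega_0,
\end{equation}
be a bounded domain in $\R^n$, $n=2,3$, whose boundary is of class $C^2$ and has
the connected components $\Gamma_j=\partial\Omega_j$, $j=0,\dots,N$. A steady
flow of viscosity $\nu>0$ with force $\fe$ and boundary velocity $\av$ is a
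solution of
\begin{equation}\label{NS}
\left\{\begin{aligned}
-\nu\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p&=\fe&&\text{in }\Omega,\\
\dv\ue&=0&&\text{in }\Omega,\\
\ue&=\av&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
By the divergence theorem, such a flow can exist only if
\begin{equation}\label{flux}
\sum_{j=0}^N\int_{\Gamma_j}\av\cdot\mathbf n\,dS=0,
\end{equation}
where $\mathbf n$ is the outward unit normal. Leray \cite{Leray} constructed a
solution when every term of this sum vanishes. The question whether
\eqref{flux} alone suffices is called \emph{Leray's problem}.

Partial answers were given for small fluxes \cite{Finn,Fujita}, for plane flows
with a mirror symmetry \cite{Amick}, and under conditions on the sign of the flux
or on the position of the holes \cite{KPR13,KPRax}; see the survey \cite{KPPR}.
Korobkov, Pileckas and Russo \cite{KPR} settled the plane and the axially
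symmetric cases. Their proof uses Bernoulli's law for Sobolev solutions of the
Euler equations \cite{K}, the Morse--Sard theorem in $W^{2,1}$ \cite{BKK},
Kronrod trees, the constancy of the limit pressure on the boundary components,
and an estimate in a boundary layer. It splits into two cases in the plane and
three in space, according to where the total head pressure is largest.

Later, Korobkov, Lyu and Weng \cite{KLW} treated helical flows by a level set
argument that avoids Bernoulli's law. The monograph \cite{book} allows
$\fe\in L^2$ and simplifies the plane proof, but retains the geometric analysis
of the Euler flow in the axially symmetric case (for these two works we follow
the account in \cite[Section~1.2]{Zhang}). Zhang \cite{Zhang} recently extended
the theorems to Lipschitz domains and data in the energy class, building on the
level set results of \cite{BKK,KPR13,KPRax,KPR}.

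We give one short proof for both geometries. The plane result reads as follows;
the spatial one is Theorem~\ref{thAX} in Section~\ref{secAX}.

\begin{theo}[\cite{KPR,book}]\label{thP}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain of the form \eqref{domain},
let $\fe\in L^2(\Omega)$, and let $\av\in W^{3/2,2}(\partial\Omega)$ satisfy
\eqref{flux}. Then \eqref{NS} has a weak solution, which belongs to
$W^{2,2}(\Omega)$.
\end{theo}

As usual, the failure of an a priori bound produces flows with viscosities
$\nu_k\to0$, whose total head pressures $\Phi_k$ converge to a nonconstant
function $\Phi$. Each $\Phi_k$ solves an elliptic equation with a drift of size
$1/\nu_k$. The large part of the drift drops out if the test function is locally
a function of $\Phi_k$, but such test functions are hard to control near the
boundary and the axis. Our main step, Lemma~\ref{lemCut}, cuts off
$\nabla\Phi_k$ there in such a way that it \emph{remains a gradient}. One
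integration by parts then shows that
\begin{equation}\label{idea}
\int_\Omega|\nabla\varphi|^2\,dx\le C\int_\Omega\varphi\,|\nabla\varphi|\,dx
\qquad\text{for }\varphi=(\Phi-t)_+\text{ and all }t\in\R,
\end{equation}
and this forces $\Phi$ to be constant. The axially symmetric case needs only one
more observation: the limit flow has no swirl.

We distinguish no cases, never determine the boundary values of $\Phi$, and use
none of the tools listed above for \cite{KPR}. The prerequisites are the $L^q$
theory of the Stokes problem, the Leray--Schauder theorem, elementary facts on
Sobolev spaces, and Sard's theorem and the coarea formula for a smooth function.

Several ideas are borrowed. The argument by contradiction is Leray's. The
elliptic equation for the head pressure was exploited in \cite{GW,Amick}, and
testing it with functions of the head pressure is familiar from the regularity
theory in high dimensions, see \cite{FR}. Uniform convergence of $\Phi_k$ on
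almost all curves of a family goes back to \cite{Amick,KPR13}. The choice of
curves in Lemma~\ref{lemCut} is an approximate form of Bernoulli's law, and
\eqref{idea} is a descendant of the estimate in \cite{KPR} for
$\int|\nabla\Phi_k|^2$ between two level lines. The last step follows the proof
of \cite[Theorem~8.1]{GT}. The maximum principle for the swirl is classical, see
for instance \cite{CL}. To our knowledge, Lemma~\ref{lemCut} and this way of
combining the ingredients are new.

Section~\ref{secN} fixes the notation and recalls two standard facts.
Section~\ref{secP} proves Theorem~\ref{thP} by lemmas that are valid in both
geometries. Section~\ref{secAX} disposes of the swirl.

\section{Notation and auxiliary results}\label{secN}

\subsection{Function spaces and definitions}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $|E|$ and $\chi_E$ for the
Lebesgue measure and the indicator of a set $E$, and $s_+=\max(s,0)$. In the
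plane, $\nabla^\perp=(-\partial_2,\partial_1)$. Plane vector fields are given a
zero third component, so that $\curl$ and $\times$ make sense in both
dimensions. For solenoidal $\ue$,
\begin{equation}\label{rot}
-\Delta\ue=\curl\curl\ue,\qquad
(\ue\cdot\nabla)\ue=\tfrac12\nabla|\ue|^2-\ue\times\curl\ue .
\end{equation}
Let $H(\Omega)$ be the space of solenoidal fields in $W^{1,2}_0(\Omega)$, with the
norm $\|\nabla\we\|_2=\|\curl\we\|_2$. A \emph{weak solution} of \eqref{NS} is a
solenoidal field $\ue\in W^{1,2}(\Omega)$ with trace $\av$ that satisfies the first
equation when tested with elements of $H(\Omega)$. Dividing $\ue,\av$ by $\nu$ and
$p,\fe$ by $\nu^2$, we assume from now on that $\nu=1$.

Since $n\le3$, we have on $\Omega$ the embeddings $W^{1,2}\subset L^6$,
$W^{1,3/2}\subset L^3$, $W^{2,2}\subset C(\overline\Omega)$, and the compact
embeddings $W^{1,2}\subset L^4$, $W^{1,3/2}\subset L^2$. Recall also that the
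gradient of a Sobolev function $F$ vanishes a.e.\ on each level set of $F$, and
that $\nabla h(F)=h'(F)\nabla F$ a.e.\ for continuous piecewise linear $h$
\cite[Section~7.4]{GT}.

We work in one of the following two settings.
\begin{itemize}
\item[(P)] $n=2$. Put $\D=\Omega$, $\varrho=1$ and $\ve'=(v_1,v_2)$. All functions
and fields are called \emph{symmetric}, and all fields are said to be
\emph{without swirl}.
\item[(AX)] $n=3$, and $\Omega$ is invariant under rotations about the $x_3$-axis.
In cylindrical coordinates $(r,\theta,z)$ put
$\D=\{(r,z):r>0,\ (r,0,z)\in\Omega\}$, $\varrho=2\pi r$ and $\ve'=(v_r,v_z)$.
A function is \emph{symmetric} if it is independent of $\theta$, and a field
$\ve$ is symmetric if $v_r,v_\theta,v_z$ are. It is \emph{without swirl} if
$v_\theta=0$.
\end{itemize}
In both settings $\D$ is a bounded open subset of $\R^2$, whose points we denote
by $y$. Symmetric functions on $\Omega$ are identified with functions on $\D$,
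and then $dx=\varrho\,dy$. Note that in (AX) a compact subset of $\D$ stays away
from both $\partial\Omega$ and the axis.

\subsection{The Stokes problem and stream functions}

The first fact is Cattabriga's theorem, see \cite[Section~IV.6]{Galdi}.

\begin{lem}\label{lemStokes}
Let $1<q<\infty$, $\gv\in L^q(\Omega)$, and let
$\bv\in W^{2-1/q,q}(\partial\Omega)$ have zero total flux. There is a unique pair
$(\we,P)\in W^{2,q}(\Omega)\times W^{1,q}(\Omega)$ with
\[
-\Delta\we+\nabla P=\gv,\qquad\dv\we=0,\qquad\we|_{\partial\Omega}=\bv,
\qquad\textstyle\int_\Omega P\,dx=0,
\]
and $\|\we\|_{W^{2,q}}+\|P\|_{W^{1,q}}\le
C(\Omega,q)\big(\|\gv\|_q+\|\bv\|_{W^{2-1/q,q}}\big)$.
\end{lem}

By uniqueness, $(\we,P)$ inherits every orthogonal symmetry of $\Omega$, $\gv$ and
$\bv$.

\begin{lem}\label{lemStream}
Every symmetric $\ve\in H(\Omega)$ has a stream function
$\psi\in C(\overline\D)\cap W^{2,2}_\loc(\D)$ such that
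$\nabla^\perp\psi=\varrho\,\ve'$ and the set $\psi(\partial\D)$ is finite.
\end{lem}

\begin{proof}
Extended by zero, $\ve$ is a solenoidal field in $W^{1,2}(\R^n)$. In (P) it
therefore equals $\nabla^\perp\psi$ for some
$\psi\in W^{2,2}_\loc(\R^2)\subset C(\R^2)$. In (AX) the symmetric field
$\bv=\curl\big((4\pi|x|)^{-1}*\ve\big)$ lies in
$W^{2,2}_\loc(\R^3)\subset C(\R^3)$ and satisfies $\curl\bv=\ve$. Hence
$\psi=2\pi rb_\theta$ is continuous, vanishes on the axis, and satisfies
$\nabla^\perp\psi=\varrho\,\ve'$. In both settings $\nabla\psi=0$ outside
$\overline\Omega$, so $\psi$ is constant on each $\Gamma_j$.
\end{proof}

\section{The plane case}\label{secP}

Throughout this section we are in either of the settings (P), (AX). The data
$\fe\in L^2(\Omega)$ and $\av\in W^{3/2,2}(\partial\Omega)$ are symmetric, and
\eqref{flux} holds.

\subsection{Leray's argument by contradiction}\label{secLeray}

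Let $(\U,Q)\in W^{2,2}\times W^{1,2}$ solve the Stokes problem with data $\fe$ and
$\av$, and let $X$ be the space of symmetric fields in $H(\Omega)$. For
$\we\in X$ let $T\we$ be the Stokes velocity with zero boundary value and force
$(\U+\we)\times\curl(\U+\we)$. This force is symmetric, and it is a continuous
function of $\we$ with values in $L^{3/2}$, bounded on bounded sets. Since
$W^{2,3/2}$ embeds compactly in $W^{1,2}$, Lemma~\ref{lemStokes} shows that
$T:X\to X$ is continuous and compact. Put
\[
\mathcal S=\{\we\in X:\ \we=\lambda T\we\ \text{ for some }\lambda\in[0,1]\}.
\]
If $\we\in\mathcal S$, then $\we\in W^{2,3/2}\subset W^{1,3}$, so the force lies in
$L^2$. By Lemma~\ref{lemStokes}, $\we\in W^{2,2}$, and for a symmetric
$P\in W^{1,2}$ of mean zero
\begin{equation}\label{hom}
-\Delta\we+\nabla P=\lambda\,\ue\times\curl\ue,\qquad\ue=\U+\we .
\end{equation}
For $\lambda=1$, \eqref{rot} shows that $\ue$ and $p=P+Q-\frac12|\ue|^2$ solve
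\eqref{NS}. By the Leray--Schauder theorem \cite[Theorem~11.3]{GT}, $T$ has a
fixed point if $\mathcal S$ is bounded in $H(\Omega)$. So it suffices to prove
that $\mathcal S$ is bounded.

Assume it is not. Take solutions $(\we_k,P_k,\lambda_k)$ of \eqref{hom} with
$J_k=\|\nabla\we_k\|_2\to\infty$ and $0<\lambda_k\to\lambda_0\in[0,1]$, and set
\begin{gather*}
\ve_k=\frac{\we_k}{J_k},\qquad\ov_k=\curl\ve_k,\qquad
\Phi_k=\frac{P_k}{\lambda_kJ_k^2},\qquad\nu_k=\frac1{\lambda_kJ_k},\\
\gv_k=\lambda_k\big(\U\times\ov_k+(\ve_k+J_k^{-1}\U)\times\curl\U\big).
\end{gather*}
Then $\|\ov_k\|_2=1$, and \eqref{hom} divided by $\lambda_kJ_k^2$ becomes
\begin{equation}\label{NSk}
\nu_k\curl\ov_k+\nabla\Phi_k=\ve_k\times\ov_k+\nu_k\gv_k .
\end{equation}
Each term of this equation belongs to $L^2(\Omega)$.

\begin{lem}\label{lemLimit}
Along a subsequence, $\nu_k\to0$ and
\[
\ve_k\rightharpoonup\ve\text{ in }H(\Omega),\qquad
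\Phi_k\rightharpoonup\Phi\text{ in }W^{1,3/2}(\Omega)\text{ and a.e.},\qquad
\gv_k\rightharpoonup\gv\text{ in }L^2(\Omega).
\]
The function $\Phi$ is not constant, and with $\ov=\curl\ve$,
\begin{equation}\label{Euler}
\nabla\Phi=\ve\times\ov,\qquad\gv\cdot\ve=-\lambda_0\,\U\cdot\nabla\Phi .
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{lemStokes} applied to \eqref{hom} gives
$\|P_k\|_{W^{1,3/2}}\le C\lambda_kJ_k^2$. So we can extract a subsequence along
which $\ve_k$ and $\Phi_k$ converge as stated, and then $\ve_k\to\ve$ in $L^4$.
As $\U\in L^\infty$ and $\curl\U\in L^4$, the fields $\gv_k$ converge weakly in
$L^2$ to $\gv=\lambda_0(\U\times\ov+\ve\times\curl\U)$. Thus
$\gv\cdot\ve=-\lambda_0\U\cdot(\ve\times\ov)$. Testing \eqref{NSk} with
$\ve_k/\nu_k$, we find
\[
1=\int_\Omega\gv_k\cdot\ve_k\,dx\ \longrightarrow\
-\lambda_0\int_\Omega\U\cdot(\ve\times\ov)\,dx .
\]
Hence $\ve\times\ov\not\equiv0$ and $\lambda_0>0$, so $\nu_k\to0$. The limit of
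\eqref{NSk} in the sense of distributions is $\nabla\Phi=\ve\times\ov$.
\end{proof}

\subsection{Cutting off the total head pressure}

We call a symmetric function $\varphi\in W^{1,2}(\Omega)$ \emph{adapted to
$\Phi_k$} if
\[
\nabla\varphi=\chi_G\,\nabla\Phi_k
\]
for a measurable set $G$ with compact closure in $\D$. If $\varphi$ is adapted to
$\Phi_k$, then so is $(\varphi-t)_+$ for every $t\in\R$.

\begin{lem}\label{lemCut}
Suppose that $\ve$ is without swirl. Then, along a subsequence, there are
functions $\Psi_k$ adapted to $\Phi_k$ such that $\Psi_k\rightharpoonup\Phi$ in
$W^{1,3/2}(\Omega)$.
\end{lem}

\begin{proof}
Let $\psi$ be the stream function of $\ve$ from Lemma~\ref{lemStream}, and put
\[
d(y)=\dist\big(\psi(y),\psi(\partial\D)\big).
\]
This is a piecewise linear function of $\psi$. It lies in
$C(\overline\D)\cap W^{1,3}_\loc(\D)$ and vanishes on $\partial\D$. The set
$\{d=0\}$ is a finite union of level sets of $\psi$, so $\nabla\psi=0$ a.e.\ on it.
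By \eqref{Euler}, $\nabla\Phi$ is orthogonal to $\ve$ and vanishes where $\ve$
does. As there is no swirl, $\ve=\varrho^{-1}\nabla^\perp\psi$, and therefore
\begin{equation}\label{par}
\nabla^\perp d\cdot\nabla\Phi=0\ \text{ a.e.\ in }\D,\qquad
\nabla\Phi=0\ \text{ a.e.\ on }\{d=0\}.
\end{equation}

\emph{Step 1: curves on which $\Phi_k$ varies little.} Fix $\e>0$. The function
$(d-\e)_+$ has compact support in $\D$. Its mollifications converge to it
uniformly and in $W^{1,3}$, while $\nabla\Phi\in L^{3/2}_\loc(\D)$. By \eqref{par},
one of these mollifications, $\zeta\in C_0^\infty(\D)$, satisfies
\begin{equation}\label{zeta}
|\zeta-(d-\e)_+|<\e,\qquad\int_\D|\nabla^\perp\zeta\cdot\nabla\Phi|\,dy<\e^2 .
\end{equation}
By Sard's theorem, almost every $c>0$ is a regular value of $\zeta$. Then
$S_c=\{\zeta=c\}$ is a finite, possibly empty, union of disjoint smooth closed
curves, near which $\zeta$ can be taken as a coordinate. By Fubini's theorem, for
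almost every $c$ the traces of $\Phi$ and of all $\Phi_k$ on $S_c$ are absolutely
continuous, their derivatives $\partial_s$ along $S_c$ are the tangential
components of the gradients, and $\Phi_k\to\Phi$ a.e.\ on $S_c$. The coarea
formula, \eqref{zeta} and Fatou's lemma give
\begin{gather*}
\int_\e^{2\e}\!\int_{S_c}|\partial_s\Phi|\,ds\,dc<\e^2,\\
\int_\e^{2\e}\liminf_{k\to\infty}\int_{S_c}|\partial_s\Phi_k|^{3/2}\,ds\,dc
\le\liminf_{k\to\infty}\int_\D|\nabla\Phi_k|^{3/2}|\nabla\zeta|\,dy<\infty .
\end{gather*}
So we can fix $c\in(\e,2\e)$ such that $S=S_c$ has all the properties just listed,
$\int_S|\partial_s\Phi|\,ds<\e$, and a subsequence of $\partial_s\Phi_k$ is bounded
in $L^{3/2}(S)$. The corresponding $\Phi_k$ are equicontinuous on $S$, so they
converge to $\Phi$ uniformly on $S$. The compact set $\Phi(S)\subset\R$ has measure
less than $\e$, and so has a small neighbourhood of it. Consequently
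\begin{equation}\label{small}
|\Phi_k(S)|<\e\quad\text{for infinitely many }k .
\end{equation}
The open set $V=\{\zeta>c\}$ has boundary $S$, and by \eqref{zeta},
\begin{equation}\label{V}
\{d>4\e\}\subset V\subset\{d>\e\}.
\end{equation}

\emph{Step 2: the cut-off.} Take $k$ as in \eqref{small}. The set $I=\Phi_k(S)$ is
a finite union of closed intervals, some of which may be points. The function
\[
h(t)=\int_0^t\chi_{\R\setminus I}(\tau)\,d\tau
\]
is piecewise linear, $|h(t)-t|<\e$, and $h(\Phi_k)$ is constant on each component
of $S$. Hence, for every $\eta\in C_0^\infty(\R^2)$ and a suitable orientation of
$S$,
\[
\int_V\nabla h(\Phi_k)\cdot\nabla^\perp\eta\,dy
=\int_Sh(\Phi_k)\,\partial_s\eta\,ds=0 .
\]
Thus the field $\chi_V\nabla h(\Phi_k)\in L^2(\R^2)$ is curl-free in the whole
plane, and there is $\Psi\in W^{1,2}_\loc(\R^2)$ with
\[
\nabla\Psi=\chi_V\nabla h(\Phi_k)=\chi_{V\cap\{\Phi_k\notin I\}}\nabla\Phi_k .
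\]
The closure of $V$ is a compact subset of $\D$; in particular, in (AX), $\Psi$ is
constant near the axis. So $\Psi$ defines a symmetric function in
$W^{1,2}(\Omega)$ that is adapted to $\Phi_k$. We normalize it by
$\int_\Omega\Psi\,dx=0$.

\emph{Step 3: convergence.} Carry out Steps 1 and 2 for $\e=1/i$, $i=1,2,\dots$,
with indices $k_1<k_2<\cdots$, and call the results $V_i$, $h_i$, $\Psi_{k_i}$. The
functions $h_i(\Phi_{k_i})$ converge to $\Phi$ in $L^2(\Omega)$, and their gradients
are bounded in $L^{3/2}(\Omega)$. Hence
$\nabla h_i(\Phi_{k_i})\rightharpoonup\nabla\Phi$ in $L^{3/2}(\Omega)$. By \eqref{V},
$\chi_{V_i}\to\chi_{\{d>0\}}$ pointwise. Dominated convergence and \eqref{par} now
give
\[
\nabla\Psi_{k_i}=\chi_{V_i}\nabla h_i(\Phi_{k_i})\ \rightharpoonup\
\chi_{\{d>0\}}\nabla\Phi=\nabla\Phi\quad\text{in }L^{3/2}(\Omega).
\]
Since $\Psi_{k_i}$ and $\Phi$ have mean zero, the lemma follows from Poincar\'e's
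inequality.
\end{proof}

\subsection{Reaching a contradiction}

The point of the next identity is that it contains no negative power of $\nu_k$.

\begin{lem}\label{lemId}
If $\varphi$ is adapted to $\Phi_k$, then
\begin{equation}\label{id}
\int_\Omega\big(\varphi\,|\ov_k|^2+|\nabla\varphi|^2\big)\,dx
=\int_\Omega\gv_k\cdot(\varphi\,\ve_k+\nu_k\nabla\varphi)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\varphi$ has compact support in $\D$,
\begin{equation}\label{orth}
\int_\Omega\curl\bv\cdot\nabla\varphi\,dx=0,\qquad
\int_\D\nabla^\perp F\cdot\nabla\varphi\,dy=0
\end{equation}
for all $\bv\in W^{1,2}(\Omega)$ and $F\in W^{1,2}_\loc(\D)$. Indeed, this is clear
for smooth compactly supported $\bv$ and $F$, and only their values near the
support of $\nabla\varphi$ matter.

Multiply \eqref{NSk} by $\nu_k^{-1}\varphi\ve_k+\nabla\varphi$ and integrate. As
$\ve_k\in W^{2,2}\cap H(\Omega)$, we have $\varphi\ve_k\in W^{1,2}_0(\Omega)$. By
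\eqref{orth}, the viscous term contributes
\[
\int_\Omega\ov_k\cdot\curl(\varphi\ve_k)\,dx
=\int_\Omega\varphi|\ov_k|^2\,dx+\int_\Omega\nabla\varphi\cdot(\ve_k\times\ov_k)\,dx .
\]
The last integral cancels the contribution of $\ve_k\times\ov_k$ on the right-hand
side. Also $\nabla\Phi_k\cdot\nabla\varphi=|\nabla\varphi|^2$. So \eqref{id} follows
once we know that $\int_\Omega\varphi\,\ve_k\cdot\nabla\Phi_k\,dx=0$.

Let $\psi_k$ be the stream function of $\ve_k$. It is locally Lipschitz in $\D$,
because $\ve_k$ is bounded. Integrating by parts and then using \eqref{orth} with
$F=\psi_k\Phi_k$, we get
\begin{align*}
\int_\Omega\varphi\,\ve_k\cdot\nabla\Phi_k\,dx
&=-\int_\Omega\Phi_k\,\ve_k\cdot\nabla\varphi\,dx
=-\int_\D\Phi_k\nabla^\perp\psi_k\cdot\nabla\varphi\,dy\\
&=\int_\D\psi_k\nabla^\perp\Phi_k\cdot\nabla\varphi\,dy=0,
\end{align*}
because $\nabla\varphi$ is parallel to $\nabla\Phi_k$.
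\end{proof}

\begin{lem}\label{lemContr}
The field $\ve$ of Lemma~\ref{lemLimit} cannot be without swirl.
\end{lem}

\begin{proof}
Suppose that it is, and take $\Psi_k$ from Lemma~\ref{lemCut}. For $t\in\R$ put
$\varphi_k=(\Psi_k-t)_+$ and $\varphi=(\Phi-t)_+$. The functions $\varphi_k\ge0$ are
adapted to $\Phi_k$, are bounded in $L^3$, and converge to $\varphi$ in $L^2$. By
\eqref{id},
\[
\|\nabla\varphi_k\|_2^2\le\int_\Omega\gv_k\cdot(\varphi_k\ve_k+\nu_k\nabla\varphi_k)\,dx
\le\|\gv_k\|_2\big(\|\varphi_k\|_3\|\ve_k\|_6+\nu_k\|\nabla\varphi_k\|_2\big).
\]
So $\varphi_k$ is bounded in $W^{1,2}(\Omega)$. It therefore converges to $\varphi$
weakly in $W^{1,2}$ and strongly in $L^4$, and $\varphi_k\ve_k\to\varphi\ve$ in $L^2$.
Passing to the limit in the first inequality and using \eqref{Euler}, we obtain
\begin{equation}\label{main}
\|\nabla\varphi\|_2^2\le\int_\Omega\varphi\,\gv\cdot\ve\,dx
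=-\lambda_0\int_\Omega\varphi\,\U\cdot\nabla\varphi\,dx .
\end{equation}

Let $m=\esssup_\Omega\Phi\le+\infty$. As $\Phi$ is not constant, there is $t_0<m$
with $|\{\Phi\le t_0\}|>0$. For $t\in[t_0,m)$ the function $\varphi$ vanishes on
this fixed set, but not identically. By the Sobolev--Poincar\'e inequality,
\[
0<\|\varphi\|_4\le C\|\nabla\varphi\|_2
\]
with $C$ independent of $t$. Moreover, $\nabla\varphi=0$ a.e.\ outside
$E_t=\{x\in\Omega:t<\Phi(x)<m\}$. Hence \eqref{main} and H\"older's inequality yield
\[
\|\nabla\varphi\|_2^2\le\|\U\|_\infty|E_t|^{1/4}\|\varphi\|_4\|\nabla\varphi\|_2
\le C\|\U\|_\infty|E_t|^{1/4}\|\nabla\varphi\|_2^2 .
\]
Thus $1\le C\|\U\|_\infty|E_t|^{1/4}$ for all $t\in[t_0,m)$. This is impossible,
since the sets $E_t$ decrease to the empty set as $t\uparrow m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thP}]
In the setting (P) every field is without swirl. By Lemmas~\ref{lemLimit}
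and~\ref{lemContr}, the set $\mathcal S$ cannot be unbounded. So $T$ has a fixed
point $\we$, and $\U+\we\in W^{2,2}(\Omega)$ solves \eqref{NS}.
\end{proof}

\section{The axially symmetric case}\label{secAX}

We now place ourselves in the setting (AX).

\begin{theo}[\cite{KPR,book}]\label{thAX}
Let $\Omega\subset\R^3$ be a bounded axially symmetric $C^2$ domain of the form
\eqref{domain}. Let $\fe\in L^2(\Omega)$ and $\av\in W^{3/2,2}(\partial\Omega)$ be
axially symmetric, and let $\av$ satisfy \eqref{flux}. Then \eqref{NS} has an
axially symmetric weak solution, which belongs to $W^{2,2}(\Omega)$. If $\fe$ and
$\av$ are without swirl, there is such a solution without swirl.
\end{theo}

All that remains is to bound the swirl, and this can be done directly.

\begin{lem}\label{lemSwirl}
The norms $\|rw_\theta\|_2$, $\we\in\mathcal S$, are bounded.
\end{lem}

\begin{proof}
Let $\ue=\U+\we$ and $\sigma=ru_\theta=x_1u_2-x_2u_1\in W^{2,2}(\Omega)$. By
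\eqref{hom},
\[
-\Delta\ue+\nabla(P+Q)=\lambda\,\ue\times\curl\ue+\fe .
\]
The $\theta$-component of this equation, multiplied by $r$, reads
\begin{equation}\label{swirl}
-\Delta\sigma+\frac2r\,\partial_r\sigma+\lambda\,\ue\cdot\nabla\sigma=rf_\theta .
\end{equation}
Put $M=1+\max_{\overline\Omega}r|\U|$ and $\gamma=(|\sigma|-M)_+\sign\sigma$. The
function $\sigma$ is continuous on $\overline\Omega$, vanishes on the axis, and
satisfies $|\sigma|\le M-1$ on $\partial\Omega$. So $\gamma$ has compact support in
$\D$. Multiply \eqref{swirl} by $\gamma$ and integrate over $\Omega$. Since
$\gamma\nabla\sigma=\frac12\nabla(\gamma^2)$, the second and third terms give
\[
2\pi\int_\D\partial_r(\gamma^2)\,dr\,dz
+\frac\lambda2\int_\Omega\ue\cdot\nabla(\gamma^2)\,dx=0 .
\]
Hence $\|\nabla\gamma\|_2^2=\int_\Omega rf_\theta\gamma\,dx$, and Poincar\'e's
inequality gives $\|\gamma\|_2\le C(\Omega)\|\fe\|_2$. It remains to note that
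$|rw_\theta|\le|\gamma|+2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thAX}]
Suppose that $\mathcal S$ is unbounded, and let $\ve$ be the limit from
Lemma~\ref{lemLimit}. By Lemma~\ref{lemSwirl},
$\|r(\ve_k)_\theta\|_2\le C/J_k\to0$. So $\ve$ is without swirl, contrary to
Lemma~\ref{lemContr}. Thus $\mathcal S$ is bounded, $T$ has a fixed point in $X$,
and the first assertion follows.

A symmetric field is without swirl exactly when it is invariant under the
reflection in the plane $x_2=0$. This reflection preserves $\Omega$ and, by
\eqref{rot}, commutes with $\ue\mapsto\ue\times\curl\ue$. If $\fe$ and $\av$ are
without swirl, then so is $\U$, and $T$ maps the closed subspace
$X_0=\{\we\in X:w_\theta=0\}$ into itself. Since $\mathcal S\cap X_0$ is bounded, $T$
has a fixed point in $X_0$.
\end{proof}

\begin{rem}
Lemma~\ref{lemCut} depends on the existence of a stream function and on the
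compact embedding of $W^{1,3/2}$ into the continuous functions on a curve. The
proof therefore does not extend as it stands to spatial domains without symmetry.
Nor do we treat the Lipschitz domains and rougher data of \cite{Zhang}.
\end{rem}

\end{document}
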